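\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}

\begin{document}

\title[Embedded helicoidal rotating drops]{The Embedded Rotating Drops with Helicoidal Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A10, 53C42, 76B45}

\begin{abstract}
We determine all complete embedded helicoidal surfaces in ${\bf R}^3$ that satisfy the rotating drop equation $2H=\Lambda_0-aR^2/2$, where $R$ is the distance to the axis and $(a,\Lambda_0)\neq(0,0)$. For each pitch, those that are not round cylinders form one open two dimensional cell for each number $m\ge1$ of lobes. The inner and outer radii are global coordinates on these cells, and a surface is embedded exactly when its outer radius lies below a single self-contact value. The cell $m=1$ contains helical tubes that do not enclose the axis. We also give global coordinates on the space of all periodic immersed solutions.

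Finally, we show that every embedded solution other than a round cylinder is unstable, even under volume preserving variations that keep its helicoidal and dihedral symmetries.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about infinite columns of liquid that rotate rigidly, are held together by surface tension, and are invariant under a helicoidal motion. Palmer and Perdomo \cite{PP} described the moduli space of the immersed surfaces of this kind. By their main theorem, such a surface is a round cylinder, or spirals toward one, or is generated by rotated copies of a fundamental piece. In the last case it is properly immersed or dense in a cylindrical shell, according as a certain angle $\Delta\tilde\theta$ is or is not a rational multiple of $\pi$. The theorem does not tell which angles occur or which surfaces are embedded, and the embedded examples in \cite{PP} were found numerically.

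We answer both questions, for every pitch. Theorem \ref{coord} shows that the inner radius, the outer radius and the rotation angle can be prescribed arbitrarily and determine the surface. Theorem \ref{main}, our main result, lists all the embedded surfaces. The list includes a two parameter family of tubes with $\Delta\tilde\theta=0$, so the condition $\Delta\tilde\theta=2\pi/m$, stated as necessary for embeddedness in Section 2.3 of the arXiv version of \cite{PP}, has to be amended. The change of parameters is essential: Proposition \ref{fold} shows that the equation, the pitch and the number of lobes do not determine an embedded drop.

The closest earlier results concern the two limiting symmetries. Cylinders over plane curves were studied in \cite{PP2}. For these, Zhang, Zhang and Zhu \cite[Section 7]{ZZZ} recently used the ratio of the extreme radii to follow each branch with $m\ge2$ lobes from the circle to its first self-contact. Axially symmetric toroidal drops were constructed by Gulliver \cite{G} and studied further in \cite{SR,HM}; the extreme radii serve as parameters in the work of Smith and Ross \cite{SR} as well. We use the same kind of parameters. A finite pitch removes the scale invariance that these two cases enjoy. Our main task is to prove, without it, that a self-contact of any kind can never be undone by increasing the outer radius.

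We recall the model. The energy of a drop occupying a region $U$ is
$$\mathcal E=\mathcal A-\frac a2\int_UR^2\,dV+\Lambda_0\mathcal V,$$
where $\mathcal A$ is area, $\mathcal V$ is volume and $R$ is the distance to the vertical axis. The constant $a$ is the squared angular velocity times the excess of the inner over the outer density. Equilibria satisfy
\begin{equation}\label{EL}
2H=\Lambda_0-\frac a2R^2,
\end{equation}
with the convention that $2H=-1/R$ on a round cylinder with its outward normal. We exclude minimal surfaces, that is, we assume $(a,\Lambda_0)\ne(0,0)$.

Fix $\omega>0$. A \emph{drop} will be a solution of (\ref{EL}) of the form
$$X(s,t)=(e^{-i\omega t}\alpha(s),\,t)\in{\bf C}\times{\bf R},$$
where the \emph{profile curve} $\alpha:{\bf R}\to{\bf C}$ has unit tangent $\alpha_s=e^{i\theta}$ and curvature $\kappa=\theta_s$. The drop is \emph{embedded} if $\alpha$ is injective or covers a simple closed curve. We identify drops that differ by a rotation about the axis or by a reparametrization. Reversing the orientation changes the signs of $a$ and $\Lambda_0$.

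Perdomo's TreadmillSled coordinates \cite{P} are given by $\xi_1+i\xi_2=\bar\alpha\alpha_s$. With $r=|\alpha|^2=\xi_1^2+\xi_2^2$ one has $r_s=2\xi_1$, $(\xi_1)_s=1-\kappa\xi_2$, $(\xi_2)_s=\kappa\xi_1$, and
\begin{equation}\label{H}
\nu=\frac{(-ie^{i(\theta-\omega t)},\,-\omega\xi_1)}{\sqrt{1+\omega^2\xi_1^2}},\qquad
-2H=\frac{(1+\omega^2r)\kappa-\omega^2\xi_2}{(1+\omega^2\xi_1^2)^{3/2}}.
\end{equation}
Thus (\ref{EL}) is an analytic second order equation for $\alpha$. The function $\hat Q=\xi_2/\sqrt{1+\omega^2\xi_1^2}$ satisfies $\hat Q_s=-Hr_s$, which gives the following conservation law.

\begin{prop}[\cite{PP}]
On every drop there is a constant $C$ such that
\begin{equation}\label{con}
\hat Q=P(r):=\frac C2-\frac{\Lambda_0}2\,r+Dr^2,\qquad D:=\frac a8 .
\end{equation}
\end{prop}

\section{TreadmillSled coordinates and the moduli space}

From now on a prime denotes $d/dr$. We write
$$W=r-P^2,\qquad g=\sqrt{1+\omega^2r},\qquad b=\omega^{-2},\qquad \mu=\frac{2rg'}{g}=\frac r{b+r}.$$
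Solving (\ref{con}) gives
\begin{equation}\label{xi}
\xi_1^2=\frac{W}{1+\omega^2P^2},\qquad \xi_2=\frac{Pg}{\sqrt{1+\omega^2P^2}} .
\end{equation}
If $r$ is constant, the drop is a round cylinder. Otherwise $r$ moves between two zeros $0\le r_1<r_2$ of $W$, with $W>0$ in between. It turns back at a simple zero and approaches a multiple zero asymptotically. Conversely, each nonconstant polynomial $P$ of degree at most two, together with such an interval, gives exactly one drop: take initial data from (\ref{xi}).

Since $W$ has degree two or four and negative leading coefficient, $r_1$ and $r_2$ are not both multiple. Following \cite{PP}, we call the drop \emph{exceptional} if one of them is. If both are simple we call it \emph{periodic}, and an arc of $\alpha$ between consecutive minima of $r$ is a \emph{fundamental piece}. Note that $W'=1-2PP'$, so $P\neq0$ at a multiple zero of $W$. By uniqueness for the differential equation, $\alpha$ is symmetric about its normal line at each turning point of $r$. This line contains the origin.

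\begin{mydef}
Orient a periodic drop so that $P(r_2)>0$. Its \emph{outer radius} is $R_2=P(r_2)=\sqrt{r_2}$, and its \emph{signed inner radius} is $R_1=P(r_1)=\pm\sqrt{r_1}$. Its \emph{rotation angle} $\Theta$ is the integral of $\kappa$ over a fundamental piece.
\end{mydef}

We normalize $\alpha(0)=R_1$ and $\alpha_s(0)=i$, so that $\alpha(-s)=\overline{\alpha(s)}$. As $\alpha=(\xi_1-i\xi_2)e^{i\theta}$, each fundamental piece is the previous one rotated by $\Theta$. On the first half of the first piece the polar angle $\varphi$ is a function of $r$. Put
$$u=\frac P{\sqrt r},\qquad F=\frac P{\sqrt W}=\frac u{\sqrt{1-u^2}}.$$
From $\varphi_s=\xi_2/r$ and (\ref{xi}) we get, with $R=\sqrt r$,
\begin{equation}\label{phi}
d\varphi=\frac{Fg}{2r}\,dr=F\sqrt{\omega^2+R^{-2}}\,dR,\qquad
\varphi(r_1)=\frac\pi2(1-\operatorname{sgn}R_1),\qquad \varphi(r_2)=\frac\Theta2 .
\end{equation}
The last equality holds because $\theta=\varphi+\arg(\xi_1+i\xi_2)$, with $\xi_1>0$ on the open half piece. So $\Theta$ is the angle $\Delta\tilde\theta$ of \cite{PP} when $R_1>0$, and $\Theta=\Delta\tilde\theta+2\pi$ when $R_1<0$.

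\subsection{Global coordinates}

\begin{thm}\label{coord}
For all real numbers $R_1,R_2,\Theta$ with $|R_1|<R_2$ there is exactly one periodic drop with signed inner radius $R_1$, outer radius $R_2$ and rotation angle $\Theta$. Its parameters $a,\Lambda_0,C$ are real analytic functions of $(R_1,R_2,\Theta)$. Moreover $\partial a/\partial\Theta<0$, and $a>0$ whenever $\Theta\le2\pi$.
\end{thm}

\begin{proof}
Let $r_j=R_j^2$. The polynomials of degree at most two with $P(r_j)=R_j$ are
$$P=P_0-DE,\qquad P_0=\frac{r+R_1R_2}{R_1+R_2},\qquad E=(r-r_1)(r_2-r).$$
For these,
\begin{equation}\label{q}
W=Eq,\qquad q=(R_1+R_2)^{-2}+2DP_0-D^2E .
\end{equation}
We obtain a periodic drop with the given radii exactly when $q>0$ on $[r_1,r_2]$. Since $q$ is concave in $D$, this happens for $D$ in a bounded open interval $(D_-,D_+)$ containing $0$. The substitution
\begin{equation}\label{v}
r=\frac{r_1+r_2}2-\epsilon\cos v,\qquad \epsilon=\frac{r_2-r_1}2,\qquad ds=\frac{\sqrt{1+\omega^2P^2}}{2\sqrt q}\,dv,
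\end{equation}
together with (\ref{H}) and (\ref{xi}), shows that $\Theta$ and the length of a fundamental piece are analytic in $(R_1,R_2,D)$, also across $R_1=0$. Since $\partial F/\partial P=rW^{-3/2}$, the integrand in (\ref{phi}) decreases with $D$, and
\begin{equation}\label{mono}
\frac{\partial\Theta}{\partial D}=-\int_{r_1}^{r_2}\frac{Eg}{W^{3/2}}\,dr<0 .
\end{equation}

At $D=D_+$ the polynomial $q$ is nonnegative on $[r_1,r_2]$ and vanishes at some point of this interval. There $W$ has a multiple zero and $P\neq0$, so $Fg/r$ is not integrable. It is bounded above by the integrable function that corresponds to $D=0$. By monotone convergence, $\Theta\to-\infty$ as $D\uparrow D_+$. In the same way $\Theta\to+\infty$ as $D\downarrow D_-$. This proves existence and uniqueness, and analyticity follows from the implicit function theorem.

It remains to check that $\Theta>2\pi$ at $D=0$. If $g$ is replaced by $1$, then (\ref{phi}) with $P=P_0$ describes half of a circle of diameter $R_1+R_2$, and $\Theta=2\pi$. If $R_1\ge0$, then $F>0$, and restoring the factor $g>1$ increases the integral. If $R_1<0$, then $\int F\,dr/r=0$ and $F$ changes sign once, from negative to positive. As $g$ is increasing, $\int Fg\,dr/r>0$.
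\end{proof}

In particular, each rational value of $\Theta/2\pi$ is taken on exactly one two dimensional cell of properly immersed drops.

\subsection{Embedded drops}

\begin{mydef}
Let $J_1={\bf R}$, and let $J_m=(0,\infty)$ for integers $m\ge2$. For $R_1\in J_m$ and $R_2>|R_1|$, let $\Sigma_m(R_1,R_2)$ be the drop of Theorem \ref{coord} with $\Theta=2\pi/m$. We say that it is \emph{touching} if $0\le\varphi\le\pi/m$ on $(r_1,r_2)$, with equality at some point of this open interval.
\end{mydef}

All these drops have $D>0$, and their profile curves close after $m$ fundamental pieces.

\begin{lem}\label{crit}
A drop other than a round cylinder is embedded if and only if it is one of the $\Sigma_m(R_1,R_2)$ and $0<\varphi<\pi/m$ on $(r_1,r_2)$.
\end{lem}

\begin{proof}
On an embedded drop, an arc with $\xi_1>0$ cannot meet an arc with $\xi_1<0$. On an exceptional drop $\varphi_s=\xi_2/r$ has a nonzero limit. So each half of $\alpha$ crosses the line of symmetry, where it meets the other half. Such a drop is not embedded.

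On a periodic drop, the arcs with $\pm\xi_1>0$ have polar angles $j\Theta\pm\varphi(r)$, $j\in{\bf Z}$. If the drop is embedded, the nonconstant function $\varphi$ therefore avoids the group $\frac\Theta2{\bf Z}+\pi{\bf Z}$ on $(r_1,r_2)$. This group is then not dense, so it equals $\frac\pi m{\bf Z}$ for some $m\ge 1$, and $\varphi$ stays in one complementary interval. The right end of that interval is $\Theta/2$, because $\varphi$ increases near $r_2$.

If $R_1>0$, then $\varphi$ increases from $0$, so the interval is $(0,\pi/m)$. If $R_1<0$, then $\varphi$ decreases from $\pi$, so $\Theta=2\pi$ and $m=1$. If $R_1=0$, all fundamental pieces start at the origin and must have the same tangent there. Hence $m=1$, and the interval is $(0,\pi)$ since $\varphi(r_1)=\pi/2$.

Conversely, under the stated condition the $2m$ open half pieces are simple arcs in disjoint open sectors, and they join $2m$ distinct turning points into a simple closed curve.
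\end{proof}

\begin{lem}\label{bounds}
Let $d=R_2-|R_1|$. The drop $\Sigma_m(R_1,R_2)$ is embedded if
$$R_1>0\ \text{ and }\ d<\frac{\pi R_1}{m\sqrt{1+\omega^2R_1^2}},\qquad\text{or if}\qquad R_1\le0\ \text{ and }\ d<\frac{\sqrt3}\omega .$$
If it is embedded, then $d\le54\pi/(m\omega)$.
\end{lem}

\begin{proof}
If $P>0$ on $(r_1,r_2)$, then $\varphi$ is increasing and the drop is embedded. Suppose that $P$ vanishes in $(r_1,r_2)$. Regarding $u$ as a function of $R$, we have
\begin{equation}\label{uRR}
R^3u_{RR}=2P(0)+6DR^4 .
\end{equation}
If $R_1>0$, then $P(0)>0$ and $u$ is convex. On each of the two intervals where $u$ runs between $0$ and $1$, it lies below its chord. Since $\int_0^1u(1-u^2)^{-1/2}du=1$, formula (\ref{phi}) gives $\pi/m\le d\sqrt{\omega^2+R_1^{-2}}$. This proves the first claim.

If $R_1\le0$, the convex polynomial $P$ has just one zero $z\in(r_1,r_2)$, and the drop is embedded exactly when $\varphi(z)>0$. Using $P\le P_0$, we compare with the circle in the proof of Theorem \ref{coord}:
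$$\pi-\varphi(z)\le g(r_2)\arcsin\frac{d}{R_2+|R_1|}\le\frac\pi2\,\frac{g(r_2)\,d}{R_2}\le\frac\pi2\sqrt{1+\omega^2d^2}.$$
This proves the second claim.

Every quadratic $f$ satisfies $f(1)=\int_0^1f(x)(30x^2-24x+3)\,dx\le9\int_0^1|f|$. Also, $\varphi$ has at most three intervals of monotonicity. For an embedded drop it follows that
$$\frac{3\pi}m\ge\int_{r_1}^{r_2}|d\varphi|\ge\frac{\omega}{2r_2}\int_{r_1}^{r_2}|P|\,dr\ge\frac{\omega(r_2-r_1)R_2}{18r_2}\ge\frac{\omega d}{18}.\qedhere$$
\end{proof}

The next lemma is the main step. It is proved in Sections \ref{caseI} and \ref{caseII}.

\begin{lem}\label{key}
Suppose that $\Sigma_m(R_1,R_2)$ is touching, and let $z\in(r_1,r_2)$. Let a dot denote $\partial/\partial R_2$ with $m$, $R_1$ and $r$ fixed. If $\varphi(z)=\pi/m$, then $\dot\varphi(z)>0$. If $\varphi(z)=0$, then $\dot\varphi(z)<0$.
\end{lem}

\begin{thm}\label{main}
Fix $\omega>0$.

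{\bf i.)} For each $m\ge1$ and $R_1\in J_m$ there is exactly one value $R_2=\rho_m(R_1)$ for which $\Sigma_m(R_1,R_2)$ is touching. The function $\rho_m$ is continuous, and $0<\rho_m(R_1)-|R_1|\le54\pi/(m\omega)$.

{\bf ii.)} The embedded drops are precisely the round cylinders and the drops $\Sigma_m(R_1,R_2)$ with $(R_1,R_2)$ in the open cell
$$\mathcal M_m=\{(R_1,R_2):\ R_1\in J_m,\ \ |R_1|<R_2<\rho_m(R_1)\},\qquad m=1,2,\dots$$
No drop occurs twice in this list.

{\bf iii.)} The profile curve of a drop in $\mathcal M_m$ is a simple closed curve with dihedral symmetry of order $2m$. The drop encloses the axis if $R_1>0$, and the axis lies on the surface if $R_1=0$. If $R_1<0$, the drop is a helical tube with the axis in its exterior.

{\bf iv.)} With respect to the outward normal, every embedded drop other than a round cylinder has $a>0$.
\end{thm}

\begin{proof}
The closed profile curve of $\Sigma_m(R_1,R_2)$ depends continuously on $(R_1,R_2)$ in the $C^1$ topology, so embeddedness is an open condition. For fixed $r\in(r_1,r_2)$, the number $\varphi(r)=\pi/m-\int_r^{r_2}d\varphi$ is continuous in $(R_1,R_2)$. So within this family a limit of embedded drops is embedded or touching.

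Fix $m$ and $R_1$, and let $\mathcal U$ be the set of $R_2$ for which the drop is embedded. It is open, and by Lemma \ref{bounds} it is nonempty and bounded. At a touching value of $R_2$, the function $\varphi$ has an interior extremum, so $P$ changes sign in $(r_1,r_2)$. Then $P$ has two simple zeros there if $R_1>0$, and one if $R_1\le0$. This persists for nearby $R_2$, and by Lemma \ref{crit} the values of $\varphi$ at these zeros decide embeddedness. By Lemma \ref{key}, all slightly smaller values of $R_2$ belong to $\mathcal U$, and no slightly larger value does.

Hence no component of $\mathcal U$ has a left end point greater than $|R_1|$. So $\mathcal U$ is an interval $(|R_1|,\rho_m(R_1))$, and its right end point is the only touching value. Openness shows that $\rho_m$ is lower semicontinuous. If $R_1^j\to R_1$ and $\rho_m(R_1^j)>R_2>\rho_m(R_1)$, then $\Sigma_m(R_1,R_2)$ would be embedded or touching, which is false. So $\rho_m$ is continuous. With Lemmas \ref{crit} and \ref{bounds}, this proves (i) and (ii).

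By (\ref{phi}), the closed profile curve has winding number $1$ about the origin if $R_1>0$, and $0$ if $R_1<0$. This gives (iii). Its total curvature is $m\Theta=2\pi$, so $\nu$ is the outward normal, and (iv) follows from Theorem \ref{coord}.
\end{proof}

We now set up the proof of Lemma \ref{key}. Let
$$N=2rP'-P,\qquad d\lambda=\frac{g\,dr}{2W^{3/2}},\qquad\text{so that}\qquad u'=\frac N{2r^{3/2}},\qquad N\,d\lambda=g\,dF .$$
For a polynomial $p$ of degree at most two with $p(r_1)=0$, let $\delta_p$ denote the derivative at $\varepsilon=0$ along $P-\varepsilon p$. For fixed $r<r_2$,
\begin{equation}\label{d1}
\delta_p\varphi(r)=-\int_{r_1}^rp\,d\lambda .
\end{equation}
Let $z$ be the largest zero of $P$ in $(r_1,r_2)$, and let $I_3=\int_z^{r_2}d\varphi$. If $N>0$ on $[z,r_2]$, then
\begin{equation}\label{d3}
\delta_pI_3=\int_z^{r_2}F\,dh=\int_z^{r_2}\bigl(h(r_2)-h\bigr)\,dF,\qquad h=\frac{gp}N .
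\end{equation}
To see this, use $u\in[0,1]$ as the variable. With $G'=g/(2r)$ we have $I_3=\int_0^1F\,\partial_uG(r(u,\varepsilon))\,du$. Since $\partial_\varepsilon r=2rp/N$, we get $\partial_\varepsilon G=h$, which gives the first expression. The second follows on integrating by parts.

The variation in Lemma \ref{key} is $\delta_{p_*}$, where $p_*=-\dot P$. Differentiating $P(R_j^2)=R_j$, we find
\begin{equation}\label{pstar}
p_*(r_1)=0,\qquad p_*(r_2)=-W'(r_2)>0,\qquad \delta_{p_*}\Theta=0 .
\end{equation}

\subsection{Case I: $R_1>0$}\label{caseI}

Here $P=D(r-z_1)(r-z_2)$ with $r_1<z_1<z_2<r_2$, and
\begin{equation}\label{N}
N=D\bigl(3r^2-(z_1+z_2)r-z_1z_2\bigr)=3D(r-r_0)(r+k),\qquad r_0,k>0 .
\end{equation}
Since $N(z_j)=2z_jP'(z_j)$, we have $z_1<r_0<z_2$. Comparing coefficients gives $3r_0=z_1+z_2+3k$ and $3r_0k=z_1z_2$. From these and from the value of $N(z_2)$ we obtain
\begin{equation}\label{rel}
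(z_1-k)(z_2-k)=4k^2,\qquad k<z_1<3k<z_2<3r_0,\qquad \frac{z_2-r_0}{z_2-z_1}=\frac{2z_2}{3(z_2+k)} .
\end{equation}
Let $I_1,I_2,I_3$ be the integrals of $|d\varphi|$ over $(r_1,z_1)$, $(z_1,z_2)$ and $(z_2,r_2)$. Then
$$\varphi(z_1)=I_1,\qquad\varphi(z_2)=I_1-I_2,\qquad \Theta/2=I_1-I_2+I_3 .$$
So the drop is touching exactly when $I_2=\min(I_1,I_3)$. Write $\delta^c$ for $\delta_p$ with $p=(r-r_1)(r-c)$. The following estimates are proved in the appendix.

\begin{lem}\label{est}
{\bf a.)} If $I_2=I_3$, then $\delta^{z_1}(I_3-I_2)<0$.

{\bf b.)} If $I_1=I_2\le I_3$, there is a number $c$ with $\delta^c(I_1-I_2)<0<\delta^cI_3$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{key} for $R_1>0$]
First take $p=r-r_1$. By (\ref{d1}), $\delta_pI_1<0<\delta_pI_2$. On $[z_2,r_2]$ the positive functions $(r-r_1)/(r-r_0)$ and $g/(r+k)$ decrease, the latter because $g'/g<1/(2r)<1/(r+k)$. Thus $h$ decreases, and $\delta_pI_3<0$ by (\ref{d3}).

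This has two consequences. First, $\delta^cI_1$, $-\delta^cI_2$ and $\delta^cI_3$ are increasing functions of $c$. Second, $\delta_{r-r_1}\Theta<0$, whereas $\delta^{r_2}\Theta>0$ by (\ref{mono}). Writing $p_*=(r-r_1)(\ell_0+\ell_1(r-r_2))$, we see from (\ref{pstar}) that $\ell_0>0$, and then that $\ell_1>0$. Up to a positive factor, the variation in the lemma is therefore $\delta^{c_*}$ for some $c_*$, and $\delta^{c_*}(I_1-I_2+I_3)=0$.

Suppose that $\varphi(z_1)=\pi/m$, that is, $I_2=I_3$. If $c_*\ge z_1$, then $\delta^{c_*}I_1>0$ by (\ref{d1}). If $c_*<z_1$, then
$$\delta^{c_*}I_1=-\delta^{c_*}(I_3-I_2)>-\delta^{z_1}(I_3-I_2)>0 .$$

Suppose that $\varphi(z_2)=0$, so that $I_1=I_2\le I_3$, and take $c$ from Lemma \ref{est}(b). If $c_*\le c$, then $\delta^{c_*}(I_1-I_2)\le\delta^c(I_1-I_2)<0$. If $c_*>c$, then $\delta^{c_*}(I_1-I_2)=-\delta^{c_*}I_3<-\delta^cI_3<0$.
\end{proof}

\subsection{Case II: $R_1\le0$}\label{caseII}

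Now $m=1$ and $P=D(r-z)(r+n)$ with $-n\le r_1<z<r_2$. The drop is touching exactly when $\varphi(z)=0$, that is, when $I_3=\pi$.

\begin{proof}[Proof of Lemma \ref{key} for $R_1\le0$]
If $p_*>0$ on $(r_1,r_2)$, then $\dot\varphi(z)<0$ by (\ref{d1}). Otherwise $p_*$ is a positive multiple of $p=(r-r_1)(r-c)$ with $r_1<c<r_2$. We have $\dot\varphi(z)=-\delta_{p_*}I_3$. By (\ref{d3}), it suffices to show that $N>0$ on $[z,r_2]$ and that $h<h(r_2)$ on $[z,r_2)$.

If $n<0$, then $R_1<0$ and $N$ factors as in (\ref{N}). Since $N(r_1)=-R_1W'(r_1)>0$, we now have $r_0<r_1$. Hence $N>0$ on $[z,r_2]$, and there
$$3Dh=g\cdot\frac{r-r_1}{r-r_0}\cdot\frac{r-c}{r+k}$$
is nonpositive for $r\le c$ and increasing for $r\ge c$, as required.

Let $n\ge0$. On $[z,r_2]$ we have
$$Dh=\frac{(r-r_1)(r-c)}{r^2}\cdot\frac gM,\qquad M=\frac N{Dr^2}=3-\frac zr+n\,\frac{r+z}{r^2}>0 .$$
The first factor is nonpositive for $r\le c$ and increasing for $r\ge c$. So it suffices to prove
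\begin{equation}\label{gM}
M(r_2)/M(r)\le g(r_2)/g(r)\qquad\text{for }z\le r\le r_2 .
\end{equation}
If $n\ge z$, then $M$ decreases and this is clear. If $0\le n<z$, then $N/D=2r(r+n)+(r-z)(r-n)\ge2r(r+n)$, and so
$$\pi=I_3=\int_0^1\frac{gP}N\,\frac{du}{\sqrt{1-u^2}}\le\frac\pi2\,g(r_2)\,\frac{r_2-z}{2r_2}.$$
Squaring gives $16\le1+\omega^2(r_2-z)$, that is, $b\le(r_2-z)/15$. Put $y=(r_2-r)/r_2$. As the last term of $M$ is nonincreasing,
$$\frac{M(r_2)^2}{M(r)^2}\le\Bigl(\frac{3-z/r_2}{3-z/r}\Bigr)^2\le\Bigl(1+\frac{zy}{2r}\Bigr)^2\le1+\frac{zy}r\Bigl(1+\frac y4\Bigr),
\qquad \frac{g(r_2)^2}{g(r)^2}=1+\frac{r_2y}{b+r}.$$
Now (\ref{gM}) follows from
$$\frac zr(b+r)\Bigl(1+\frac y4\Bigr)\le(b+z)\Bigl(1+\frac{r_2-z}{4r_2}\Bigr)\le b+z+\frac{r_2-z}4\le r_2 .\qedhere$$
\end{proof}

\subsection{Embedded drops with prescribed $a$ and $\Lambda_0$}

\begin{prop}\label{fold}
Fix $\omega>0$.

{\bf a.)} On each cell $\mathcal M_m$, the parameter $a$ takes every positive value.

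{\bf b.)} There are distinct drops in $\mathcal M_2$ with the same values of $a$ and $\Lambda_0$.
\end{prop}

\begin{proof}
By (\ref{phi}), (\ref{q}) and (\ref{v}), for $a>0$ the function $\Theta$ extends continuously to $R_1=R_2=R>0$, with value $2\pi\sqrt{(1+\omega^2R^2)/(1+aR^3)}$. By (\ref{mono}), as $(R_1,R_2)\to(R,R)$ in $\mathcal M_m$,
$$a\longrightarrow\frac{m^2(1+\omega^2R^2)-1}{R^3}.$$
This is the classical neutral stability condition for a rotating column; see \cite{DRS}. The limit takes every positive value as $R$ varies, and $\mathcal M_m$ is connected. This proves (a).

The parameters $(a,\Lambda_0,C)$ are local coordinates on the space of periodic drops, and $\mathcal M_2$ is a connected open part of the regular level surface $\Theta=\pi$. Orient it by the gradient of $\Theta$. The Jacobian of its projection to the $(a,\Lambda_0)$-plane then has the sign of $\partial\Theta/\partial C$. A continuous injection of a connected oriented surface into the plane cannot preserve orientation at one point and reverse it at another. So it suffices to show that $\partial\Theta/\partial C$ takes both signs on $\mathcal M_2$.

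Write $\Theta=\frac12\oint Fg\,dr/r$, along a contour around $[r_1,r_2]$. Then $\partial\Theta/\partial C=\frac14\oint\Phi E^{-3/2}dr$, where $\Phi=gq^{-3/2}$. Let $(R_1,R_2)\to(R,R)$, and rescale so that $R=1$; this replaces $\omega$ by $\omega R$, which is an arbitrary positive number. In the limit
$$\sqrt E=i(r-1),\qquad q=\frac14+\frac a8(r+1)+\frac{a^2}{64}(r-1)^2,\qquad a=3+4\omega^2 .$$
By the residue theorem $\partial\Theta/\partial C\to-\frac\pi4\Phi''(1)$, and
$$\frac{\Phi''(1)}{\Phi(1)}=\frac{3a^2(4-a)}{16(1+a)^2}-\frac{3\mu a}{4(1+a)}-\frac{\mu^2}4,\qquad \mu=\frac{\omega^2}{1+\omega^2}.$$
This is positive for small $\omega$ and negative for $\omega\ge1/2$.
\end{proof}

\section{Second variation}

The second variation of $\mathcal E$ in the direction $\psi\nu$ is \cite{L,PP}
$$\delta^2\mathcal E=\int\bigl(|\nabla\psi|^2-(|d\nu|^2+a\hat Q)\psi^2\bigr)\,d\Sigma ,$$
and the volume constraint is $\int\psi\,d\Sigma=0$. We take $\psi=\psi(s)$ and integrate over one vertical period. For such variations a round cylinder of radius $R$ is stable exactly when $aR\le\omega^2$. No other embedded drop is stable. This is an analogue of the instability of unduloids between parallel planes, due to Athanassenas \cite{A} and Vogel \cite{V}. Our test function is in the spirit of the one used for unduloids by Pedrosa and Ritor\'e \cite{PR}.

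\begin{thm}
On every embedded drop other than a round cylinder there is a smooth function $\psi$, depending only on the distance to the axis, with $\int\psi\,d\Sigma=0$ and $\delta^2\mathcal E<0$.
\end{thm}

\begin{proof}
We first show that the quadratic $q$ in (\ref{q}) is nonnegative on all of ${\bf R}$. It is positive on $[r_1,r_2]$. It is positive for $r<0$, where $W$ and $E$ are negative. Since $D>0$, it is also positive wherever $E\le0\le P_0$. This leaves only the case $R_1<0$ and $0\le r<r_1$.

Suppose that $q<0$ at a point of $(0,r_1)$. There $W>0$, so $u>-1$, whereas $u=-1$ and $u_R\ge0$ at $R=|R_1|$. Thus $u_{RR}>0$ at some $R<|R_1|$, and by (\ref{uRR}) $u$ is convex on $[|R_1|,R_2]$. It then lies below its chord $\bar u$, which is odd about the midpoint of this interval. The weight in (\ref{phi}) is decreasing, so
$$0=\varphi(r_2)-\varphi(r_1)\le\int_{|R_1|}^{R_2}\frac{\bar u}{\sqrt{1-\bar u^2}}\sqrt{\omega^2+R^{-2}}\,dR<0,$$
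a contradiction.

It follows that $y=\sqrt q$ is a convex function of $r$. Therefore $\beta=y^3/g$ satisfies, on $[r_1,r_2]$,
$$\frac{\beta''}\beta=3\frac{y''}y+6\Bigl(\frac{y'}y\Bigr)^2-\frac3{b+r}\,\frac{y'}y+\frac3{4(b+r)^2}>0 .$$

Use the parameter $v$ of (\ref{v}) along the closed profile curve, and put $\eta=\sqrt q/g$. The metric is $ds^2-2\omega\xi_2\,ds\,dt+g^2dt^2$. From (\ref{H}) and (\ref{xi}) we get
$$d\Sigma=\frac{dv\,dt}{2\eta},\qquad|\nabla\psi|^2=4\eta^2g^2\psi_v^2,\qquad\nu_3=-\omega\epsilon\,\eta\sin v .$$
For $\psi=\eta\chi(v)$, an integration by parts turns $\delta^2\mathcal E$ into a positive multiple of $\oint(\beta\chi_v^2+\gamma\chi^2)\,dv$, for a smooth function $\gamma$. Vertical translations preserve (\ref{EL}), so $\nu_3$ is a Jacobi field. This means that $(\beta\cos v)_v=\gamma\sin v$, and hence $\gamma=\epsilon\beta'\cos v-\beta$.

Take $\chi=\cos v$, which is a function of $r$. Then $\int\psi\,d\Sigma=0$, and two integrations by parts give
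$$\oint(\beta\chi_v^2+\gamma\chi^2)\,dv=\oint(\epsilon\beta'\cos^3v-\beta\cos2v)\,dv=\epsilon\oint\beta'\cos v\,dv=-\epsilon^2\oint\beta''\sin^2v\,dv<0 .\qedhere$$
\end{proof}

\section{Appendix}

We prove Lemma \ref{est}, in the notation of Section \ref{caseI}. Let $K=\int_{z_1}^{z_2}(r-z_1)\,d\lambda$. The function $F$ is negative on $(z_1,z_2)$ and vanishes at both ends. Since $N\,d\lambda=g\,dF$,
\begin{equation}\label{star}
\int_{z_1}^{z_2}(r-z_1)(r-r_0)\,d\lambda=-\frac1{3D}\int_{z_1}^{z_2}F\,d\Bigl(g\,\frac{r-z_1}{r+k}\Bigr)>0 .
\end{equation}
As $W\le r$, we have $|d\varphi|\le|P|\,d\lambda$. With (\ref{star}) this gives
\begin{equation}\label{K}
I_2\le D\int_{z_1}^{z_2}(r-z_1)(z_2-r)\,d\lambda<D(z_2-r_0)K .
\end{equation}

\begin{proof}[Proof of Lemma \ref{est}(a)]
The inequality $z_1<3k$ is equivalent to $2(r_0-z_1)>z_2-r_0$. By (\ref{d1}), (\ref{star}) and (\ref{K}),
$$\delta^{z_1}I_2\ge\int_{z_1}^{z_2}(r-z_1)^2d\lambda>(r_0-z_1)K>\frac{I_2}{2D}.$$
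In (\ref{d3}) we have $3Dh=gj$, where
$$j=\frac{(r-r_1)(r-z_1)}{(r-r_0)(r+k)}=1+\frac A{r-r_0}-\frac B{r+k},\qquad A>0,\quad B=\frac{(r_1+k)(z_1+k)}{r_0+k}<4k .$$
On $[z_2,r_2]$ we have $j>0$. Using $\mu<1$ and $(r+k)^2\ge8k(r-k)$, we get
$$\mu j+2rj'\le j+2rj'=1-A\frac{r+r_0}{(r-r_0)^2}+B\frac{r-k}{(r+k)^2}<\frac32 .$$
Therefore
$$\delta^{z_1}I_3=\frac1{3D}\int_{z_2}^{r_2}(\mu j+2rj')\,d\varphi<\frac{I_3}{2D}=\frac{I_2}{2D}<\delta^{z_1}I_2 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{est}(b)]
We take $c=r_0-\tau$, where
$$\tau=(z_2-r_0)^2\Bigl(\frac1{2z_2}+\frac\zeta{z_2-r_1}\Bigr),\qquad\zeta=\frac{r_1+k}{z_2+k}.$$

\emph{Step 1: the hypothesis $I_1\le I_3$ implies $2b<r_2-z_2$.}
For $w\in(0,1)$, let $x<y$ be the values of $R$ at which $u=w$, with $x^2\in(r_1,z_1)$ and $y^2\in(z_2,r_2)$. Put $\sigma=x+y$. Then
$$\Pi(R):=P(R^2)-wR=D(R-x)(R-y)(R^2+\sigma R+xy+d)$$
for some $d$. The coefficients of $R^2$ and $R$ give $d=x^2+y^2-z_1-z_2$ and $D\sigma d=w$. Hence $0<d<r_2-z_2$. At $R=x$ and $R=y$ we have $|Ru_R|=|\Pi_R|=D(y-x)(2\sigma R+d)$. So by (\ref{phi}),
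$$I_3-I_1=\int_0^1\frac{\omega w}{D(y-x)\sqrt{1-w^2}}\Bigl(\frac{\sqrt{b+y^2}}{2\sigma y+d}-\frac{\sqrt{b+x^2}}{2\sigma x+d}\Bigr)dw .$$
The bracket must be nonnegative for some $w$. The derivative of $R\mapsto\sqrt{b+R^2}/(2\sigma R+d)$ has the sign of $Rd-2\sigma b$. For that $w$ we conclude that $2\sigma b<yd$, and so $2b<d<r_2-z_2$.

\emph{Step 2: $\delta^cI_3>0$.}
By (\ref{d3}) it suffices to show that
$$3Dh=g\cdot\frac{r-r_1}{r+k}\cdot\Bigl(1+\frac\tau{r-r_0}\Bigr)$$
is smaller at each $r\in[z_2,r_2)$ than at $r_2$. In passing from $r$ to $r_2$, the first factor is multiplied by more than $1+\frac{r_2-r}{2(b+r_2)}$, and the second by $1+\frac{(r_1+k)(r_2-r)}{(r_2+k)(r-r_1)}$. The third is divided by at most $1+\frac{\tau(r_2-r)}{(r-r_0)(r_2-r_0)}$. So we only need
\begin{equation}\label{tau}
\tau\le\frac{r-r_0}2\cdot\frac{r_2-r_0}{b+r_2}+(r_1+k)\cdot\frac{r_2-r_0}{r_2+k}\cdot\frac{r-r_0}{r-r_1}.
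\end{equation}
By Step 1 and (\ref{rel}), $r_0(r_2-z_2)>2r_0b>(z_2-r_0)b$. This gives the first of the inequalities
$$\frac{r_2-r_0}{b+r_2}\ge\frac{z_2-r_0}{z_2},\qquad\frac{r_2-r_0}{r_2+k}\ge\frac{z_2-r_0}{z_2+k},\qquad\frac{r-r_0}{r-r_1}\ge\frac{z_2-r_0}{z_2-r_1},$$
and the other two hold by monotonicity. Together with $r\ge z_2$ they prove (\ref{tau}).

\emph{Step 3: $\delta^c(I_1-I_2)<0$.}
By (\ref{d1}), $\delta^c(I_1-I_2)=S_1-S_2$, where
$$S_1=-\int_{r_1}^{z_2}(r-r_1)(r-r_0)\,d\lambda,\qquad S_2=\tau\int_{r_1}^{z_2}(r-r_1)\,d\lambda .$$
On $(z_1,z_2)$ we have $r-r_1\ge\frac{z_2-r_1}{z_2-z_1}(r-z_1)$. So (\ref{K}) and (\ref{rel}) give
$$S_2>\frac{I_2}D\,\frac{z_2-r_0}{z_2-z_1}\Bigl(\frac{z_2-r_1}{2z_2}+\zeta\Bigr)=\frac{I_2}{3D}\Bigl(1-\zeta+\frac{2z_2}{z_2+k}\,\zeta\Bigr)>\frac{I_2}{3D}.$$
Integrating by parts as in (\ref{star}), again with no boundary terms, we find
$$3DS_1=\int_{r_1}^{z_2}F\,d\Bigl(g\,\frac{r-r_1}{r+k}\Bigr)=\int_{r_1}^{z_2}\Bigl(\mu\,\frac{r-r_1}{r+k}+f\Bigr)d\varphi,\qquad f=\frac{2r(r_1+k)}{(r+k)^2}.$$
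The measure $d\varphi$ is positive on $(r_1,z_1)$ and negative on $(z_1,z_2)$, and both parts have mass $I_2$. Hence the increasing function $\mu\,(r-r_1)/(r+k)$ has negative integral.

The function $f$ increases on $(0,k)$ and decreases on $(k,\infty)$. As $k<z_1$, we have $f\ge f(z_2)>\zeta$ on $[z_1,z_2]$. We claim that $f\le1+\zeta$ on $[r_1,z_1]$. If $r_1\le k$, then $f\le f(k)\le1$. If $r_1>k$, then $f\le f(r_1)=1+\frac{r_1-k}{r_1+k}$, and the claim follows from
$$(r_1-k)(z_2+k)<(z_1-k)(z_2-k)+2k(r_1-k)=2k(r_1+k)<(r_1+k)^2 .$$
Therefore $3DS_1<(1+\zeta)I_2-\zeta I_2=I_2<3DS_2$.
\end{proof}

\end{document}
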